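\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rk}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathcal F}}
\newcommand\J{{\mathcal J}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title{Zoll conformal structures in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the round sphere every conformal geodesic is a simple closed curve. For metric geodesics this property
is shared by an infinite-dimensional family of Zoll metrics. We prove that for conformal geodesics in
dimension 3 it holds only on the standard $S^3$ and $\R P^3$; compactness is not assumed.
If self-intersections are allowed, we show that a compact 3-manifold whose conformal geodesics are closed,
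with length growing at most polynomially in their curvature, is conformal to a spherical space form.
Both results are derived from the total torsion functional. For bounded lengths the second conclusion holds
in all dimensions $n\ge3$.
\end{abstract}

\maketitle

Manifolds all of whose geodesics are closed are a classical subject of Riemannian and projective geometry \cite{Bes,LM},
and much of their theory rests on the variational principle for geodesics. Conformal geodesics in dimension 3 were
recently found to have such a principle too \cite{KMS,Mar}. We use it to solve the Zoll problem for these curves.

\section{Closed conformal geodesics}\label{S1}

Let $(M,g)$ be a smooth connected Riemannian manifold without boundary, of dimension $n\ge3$, with Levi-Civita
connection $\nabla$ and Schouten tensor
$P=\frac1{n-2}\bigl(\op{Ric}-\frac{\op{Scal}}{2(n-1)}g\bigr)$.
A curve with arc length $s$, unit tangent $T$ and acceleration $a=\nabla_TT$ is a \emph{conformal geodesic} if
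 \begin{equation}\label{CG}
\nabla_Ta=-|a|^2T+P^\sharp T-P(T,T)T.
 \end{equation}
The following facts will be used throughout; see \cite{BE,Tod} for the first two.

\smallskip
$1^\circ.$ As unparametrized curves, the solutions depend only on the conformal class $[g]$.
Equation \eqref{CG} defines a local flow on $\J=\{(x,T,a):|T|=1,\ a\perp T\}$.
A conformal geodesic is \emph{closed} if its orbit in $\J$ is periodic, and its length $\ell$ is then the least period.
It is \emph{simple} if in addition the map $\R/\ell\mathbb Z\to M$ is injective.

$2^\circ.$ The conformal geodesics of the round sphere are its circles.

$3^\circ.$ Let $n=3$, let $M$ be oriented and let $\kappa=|a|>0$. In terms of the Frenet frame $(T,N,B)$ and the
torsion $\tau$, equation \eqref{CG} reads
 \begin{equation}\label{Fr}
\frac{d\kappa}{ds}=P(T,N),\qquad \kappa\tau=P(T,B).
 \end{equation}
Kruglikov, Matveev and Steneker \cite{KMS}, and independently Marugame \cite{Mar}, proved that these are the
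Euler--Lagrange equations of the total torsion $\int\tau\,ds$. The flat case is due to Barros and Ferr\'andez \cite{BF},
and the first variation also appears in \cite{CKPP}.

\medskip

By analogy with the Zoll projective structures of LeBrun and Mason \cite{LM}, we call $[g]$ \emph{Zoll} if all its
conformal geodesics are simple closed curves. The problem is to find all such structures.

What is known about closedness comes from explicit integration on symmetric examples: Nil \cite{Tod},
complex projective spaces \cite{AMU} and gravitational instantons \cite{DT}. For chains in CR geometry, the corresponding
question was studied for left-invariant structures by Castro and Montgomery \cite{CM} and by Maeda \cite{Mae}.
We know of no earlier result for general conformal structures. Our main result is

 \begin{theorem}\label{T1}
A connected Riemannian conformal 3-manifold is Zoll if and only if it is conformally diffeomorphic to
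$S^3$ or $\R P^3$ with the standard structure.
 \end{theorem}

Neither completeness nor any bound on the lengths is assumed. On the other spherical space forms the conformal
geodesics are still closed, but some of them intersect themselves. These manifolds are characterized as follows.

 \begin{theorem}\label{T2}
Let $(M,g)$ be a compact connected 3-manifold all of whose conformal geodesics are closed. Suppose that for some
constants $C,k$ the conformal geodesic with initial data $(x,T,a)$ has length
 \begin{equation}\label{poly}
\ell\le C(1+|a|)^k.
 \end{equation}
Then $M$ is conformally diffeomorphic to $S^3/\Gamma$, where $\Gamma\subset O(4)$ is a finite group acting freely.
 \end{theorem}

Condition \eqref{poly} does not depend on the choice of $g\in[g]$, and it holds on $S^3/\Gamma$ with $k=0$.

 \begin{rk}
We do not know whether \eqref{poly} can be dropped. For a general flow, closedness of all orbits gives no bound on the
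periods \cite{Sul}. For metric geodesics such a bound is given by Wadsley's theorem \cite{Wad}, which depends on
the positivity of length, whereas $\tau$ has no sign. By our proofs, a compact non-flat 3-dimensional example with
only closed conformal geodesics would have both self-crossings and lengths growing faster than every power of the curvature.
 \end{rk}

The paper is organized as follows. Section \ref{S2} collects the consequences of the variational principle, and
Section \ref{S3} settles the conformally flat case. In Section \ref{S4} we show that the total torsion of one turn of a
strongly curved conformal geodesic is almost conserved and determines the drift of the curve.
The theorems are proved in Section \ref{S5}, and higher dimensions are discussed in Section \ref{S6}.
Reading off curvature from the failure of small circles to close is an old idea, going back to Darboux and
Baule \cite{Bau}. The averaging method, including the use of the action of an approximating loop as an adiabatic invariant,
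is due to Kruskal \cite{Kr}.

\section{The total torsion}\label{S2}

In this section and in Section \ref{S4}, $M$ is an oriented 3-manifold. Let $\F$ be the bundle of oriented orthonormal
frames $(e_1,e_2,e_3)=(T,N,B)$, with canonical forms $\theta^i$ and connection forms $\omega_{ij}=g(\nabla e_i,e_j)$.
Put $P_{ij}=P(e_i,e_j)$ and $P^i=\sum_jP_{ij}\theta^j$. Since the Weyl tensor vanishes, the structure equations give
 \begin{equation}\label{str}
d\theta^3=\theta^1\wedge\omega_{13}+\theta^2\wedge\omega_{23},\qquad
d\omega_{23}=-\omega_{12}\wedge\omega_{13}+P^3\wedge\theta^2+\theta^3\wedge P^2.
 \end{equation}

The part of $\J$ where $a\ne0$ is $\F\times(0,\infty)$, with the radius of curvature $r=1/\kappa$ as the last coordinate.
We use the time $t$ defined by $dt=\kappa\,ds$. By \eqref{Fr}, the conformal geodesics are the trajectories of the vector field $X$ with
 \begin{equation}\label{X}
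\begin{gathered}
\theta^1(X)=r,\quad \theta^2(X)=\theta^3(X)=0,\quad X(r)=-r^3P_{12},\\
\omega_{12}(X)=1,\quad \omega_{13}(X)=0,\quad \omega_{23}(X)=r^2P_{13}.
\end{gathered}
 \end{equation}
The variational principle of \cite{KMS,Mar} is encoded in the Poincar\'e--Cartan form
 $$
\Theta=\omega_{23}+\kappa\,\theta^3.
 $$

 \begin{lemma}\label{L1}
Along trajectories $\Theta(X)\,dt=\tau\,ds$. Moreover $\iota_Xd\Theta=0$, and $X$ preserves the measure
$d\mu=r^{-4}dr\,d\!\op{vol}_\F$.
 \end{lemma}

 \begin{proof}
The first claim is clear. From \eqref{str} we get
 $$
d\Theta=(\kappa\theta^1-\omega_{12})\wedge\omega_{13}+(d\kappa-P^2)\wedge\theta^3+(P^3-\kappa\omega_{23})\wedge\theta^2,
 $$
and all six factors vanish on $X$. Hence the contraction of $\omega_{12}\wedge(d\Theta)^3$ with $X$ is the closed form
$(d\Theta)^3$, so this volume form is invariant. It equals $\pm6\kappa^2d\kappa\wedge\op{vol}_\F$.
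 \end{proof}

 \begin{prop}\label{Psign}
Let $U\subset\F\times(0,\infty)$ be open and connected. Suppose that the conformal geodesics starting in $U$ are closed
and have nowhere vanishing curvature, and that their length is a locally bounded function on $U$.
Then their total torsions are all positive, all negative, or all zero.
 \end{prop}

 \begin{proof}
Let $z\in U$, and let $\Pi$ be the Poincar\'e map of its orbit on a small transversal. The orbit of a point $y$ near $z$
closes after a bounded number of returns, so $\Pi^m=\op{id}$ near $z$ for some $m\ge1$.
Let $A(y)$ be the integral of $\Theta$ along the trajectory from $y$ to its $m$-th return. This is a smooth function, and
$\iota_Xd\Theta=0$ gives $dA=(\Pi^m)^*\Theta-\Theta=0$ on the transversal. As $A(y)$ is a positive integer multiple
of the total torsion of the conformal geodesic through $y$, the sign of the latter is locally constant on $U$.
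 \end{proof}

\section{The flat case}\label{S3}

Here no additional hypothesis is needed, and $n\ge3$ is arbitrary. We use the developing map \cite{Kui} and
maximal round balls in the manner of \cite{KP}.

 \begin{prop}\label{Pflat}
Let $M$ be connected and locally conformally flat, with all conformal geodesics closed. Then $M$ is conformally diffeomorphic to
$S^n/\Gamma$ for a finite group $\Gamma\subset O(n+1)$ acting freely. This quotient is Zoll if and only if $\Gamma\subset\{\pm1\}$.
 \end{prop}

 \begin{proof}
Let $\op{dev}:\tilde M\to S^n$ be the developing map of the universal cover, and let $\varrho$ be the holonomy representation
of $\pi_1(M)$. We claim that the pullback of the round metric to $\tilde M$ is complete.

Suppose not. Near the end of an incomplete geodesic choose a point at which the largest ball in the domain of the
exponential map has radius less than $\pi/2$. This gives an open round ball $\mathcal B\subset S^n$, a section
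$\sigma:\mathcal B\to\tilde M$ of $\op{dev}$, and a point $q\in\p\mathcal B$ such that $\sigma$ has no limit along the radius ending at $q$.
In fact $\sigma(y)$ leaves every compact set as $y\to q$. Otherwise a local inverse of $\op{dev}$, defined on a small ball $\mathcal B'$
around $q$, would agree with $\sigma$ at one point of the connected set $\mathcal B\cap\mathcal B'$, and hence on all of it.

Let $C$ be a circle through $q$ transversal to $\p\mathcal B$. Then $\sigma(C\cap\mathcal B)$ is part of a conformal geodesic
$c:\R\to\tilde M$, and $\op{dev}c(s)$ tends monotonically to $q$ along $C$ as $s\to\infty$.
Since $c$ covers a closed conformal geodesic, $c(s+\ell)=\gamma c(s)$ for some $\ell>0$ and some $\gamma\in\pi_1(M)$.
Therefore $h=\varrho(\gamma)$ is not the identity, fixes $q$ and preserves $C$.

Move $q$ to infinity. The circles $C$ become an open set of lines in $\R^n$, and each $h$ becomes a similarity.
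A similarity that preserves a nonempty open set of lines fixes their intersection points, and so is the identity.
Thus an open set of lines is covered by countably many closed nowhere dense sets, contrary to Baire's theorem.

Hence $\op{dev}$ is a covering, and so a diffeomorphism. The group $\Gamma=\pi_1(M)$ is then a finite group of M\"obius
transformations. It fixes a point of hyperbolic $(n+1)$-space, so it is conjugate to a subgroup of $O(n+1)$.

Suppose that $S^n/\Gamma$ is Zoll, and let $1\ne\gamma\in\Gamma$ and $x\in S^n$. Every circle through $x$ and $\gamma x$
projects to a simple curve, so it is $\gamma$-invariant and contains $\gamma^2x$. These circles have only two points in common,
whence $\gamma^2x=x$. An orthogonal involution without fixed points on $S^n$ equals $-1$.
Conversely, a circle containing two antipodal points is a great circle, so $S^n$ and $\R P^n$ are Zoll.
 \end{proof}

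\section{Small circles in the general case}\label{S4}

A 3-manifold is locally conformally flat if and only if its Cotton--York tensor $Y$ vanishes. This tensor is symmetric and
trace-free, and in every oriented orthonormal frame
 $$
Y(e_3,\cdot)=(\nabla_{e_1}P)(e_2,\cdot)-(\nabla_{e_2}P)(e_1,\cdot).
 $$
We write $Y_{ij}=Y(e_i,e_j)$ and $\nabla_kP_{ij}=(\nabla_{e_k}P)(e_i,e_j)$.

We work on $\F\times[0,r_0)$ with $r_0$ small, over a relatively compact open subset of $M$ (over all of $M$ if it is compact).
A tensor field is said to be $O(r^j)$ if its components with respect to the coframe $\theta^i,\omega_{12},\omega_{13},\omega_{23},dr/r$
are $r^j$ times functions that are smooth up to $r=0$. The exterior derivative preserves these classes.
The Lie derivative along an $O(r^i)$ vector field maps $O(r^j)$ to $O(r^{i+j})$.

Let $R$ be the vector field rotating the frame about $B$: thus $\omega_{12}(R)=1$, and the other forms of the coframe vanish on $R$.
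Its flow is $2\pi$-periodic and preserves $r$, $\theta^3$, $\omega_{12}$ and $Y_{33}$. We denote the average over this flow by $\av{\cdot}$.
By \eqref{X} we have $X=R+O(r)$.

 \begin{lemma}\label{L2}
There is a function $\varphi=O(r^2)$ such that $\Theta(X)=\frac12r^3Y_{33}+X(\varphi)+O(r^4)$.
 \end{lemma}

 \begin{proof}
By \eqref{X} we have $\Theta(X)=r^2P_{13}$ and
 \begin{align*}
X(r^2P_{23})&=-r^2P_{13}+r^3\nabla_1P_{23}+O(r^4),\\
X(r^3\nabla_1P_{13})&=r^3(\nabla_2P_{13}+\nabla_1P_{23})+O(r^4).
 \end{align*}
Since $Y_{33}=\nabla_1P_{23}-\nabla_2P_{13}$, we can take $\varphi=\frac12r^3\nabla_1P_{13}-r^2P_{23}$.
 \end{proof}

 \begin{lemma}\label{L3}
For every $K$ there is a diffeomorphism $\Phi$ between neighborhoods of $\{r=0\}$ such that $\Phi^*X=\bar X+O(r^K)$, where
$\bar X=R+O(r)$ is $R$-invariant. For every tensor field $S=O(r^j)$ we have $\Phi^*S=S+O(r^{j+1})$, and the same holds for $\Phi^{-1}$.
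 \end{lemma}

 \begin{proof}
Suppose that the field has been brought to the form $\bar X_j+V$, where $\bar X_j=R+O(r)$ is invariant and $V=O(r^j)$.
For $j=1$ this holds with $\bar X_1=R$. The field
 $$
U=\frac1{2\pi}\int_0^{2\pi}t\,(\op{Fl}^R_t)^*(V-\av V)\,dt
 $$
is $O(r^j)$ and satisfies $[R,U]=V-\av V$. Pulling back by the time-one map of $U$ turns $\bar X_j+V$ into
$\bar X_j+\av V+O(r^{j+1})$. After finitely many steps we obtain $\Phi$. The last claim holds because $\Phi$ is a composition of
time-one maps of $O(r)$ vector fields.
 \end{proof}

The variational principle now identifies the leading part of $\bar X$, without computing the successive corrections.

 \begin{prop}\label{Pdrift}
Let $K\ge5$, and let $\Phi$ be as in Lemma \ref{L3}.

{\rm(i)} There is a function $E=\frac18r^3Y(B,B)+O(r^4)$ with $X(E)=O(r^{K-1})$.

{\rm(ii)} We have $\Phi^*X=\nu R+r^4\xi+O(r^5)$, where $\nu=1+O(r)$, and $\xi=O(1)$ is an $R$-invariant vector field whose projection to $M$ is
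 \begin{equation}\label{v}
v(B)=\tfrac18\bigl(5Y(B,B)B-2Y^\sharp B\bigr).
 \end{equation}
 \end{prop}

 \begin{proof}
Put $\bar\Theta=\av{\Phi^*\Theta}$ and $\bar E=\bar\Theta(R)$. Thus $2\pi\bar E$ is the action $\oint\Theta$ of the image under $\Phi$ of
an $R$-orbit, which is a closed loop approximating one turn of a conformal geodesic.
We have $\bar\Theta=r^{-1}\theta^3+O(1)$. Hence $\bar E=O(1)$ and $d\bar\Theta=\Omega_0+O(1)$, where by \eqref{str}
 $$
\Omega_0=d(r^{-1}\theta^3)=r^{-1}\Bigl(\theta^3\wedge\frac{dr}r+\theta^1\wedge\omega_{13}+\theta^2\wedge\omega_{23}\Bigr).
 $$
Invariance of $\bar\Theta$ gives $\iota_Rd\bar\Theta=-d\bar E$. Pulling back $\iota_Xd\Theta=0$ and averaging gives
$\iota_{\bar X}d\bar\Theta=O(r^{K-1})$. Evaluating this on $R$ we get $\bar X(\bar E)=O(r^{K-1})$.
So the function $E=\bar E\circ\Phi^{-1}$ satisfies $X(E)=O(r^{K-1})$.

Write $\bar X=\nu R+D$ with $\nu=\omega_{12}(\bar X)=1+O(r)$. Then $D$ is invariant, $\omega_{12}(D)=0$, and
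 $$
\iota_Dd\bar\Theta=\nu\,d\bar E+O(r^{K-1}).
 $$
Suppose that $\bar E=r^jE_j+O(r^{j+1})$, where $0\le j\le3$ and $E_j$ is a function on $\F$.
The form $r\Omega_0$ has constant coefficients and is nondegenerate on $\ker\omega_{12}$. Therefore
 \begin{equation}\label{Ham}
D=O(r^{j+1}),\qquad \iota_D\Omega_0=d\bar E+O(r^{j+1}).
 \end{equation}
Evaluating on $r\p_r$ gives $r^{-1}\theta^3(D)=jr^jE_j+O(r^{j+1})$, and so
 $$
\bar\Theta(\bar X)=\nu\bar E+\bar\Theta(D)=(j+1)r^jE_j+O(r^{j+1}).
 $$
On the other hand, pulling back and averaging the identity of Lemma \ref{L2} gives
 $$
\bar\Theta(\bar X)=\tfrac12r^3Y_{33}+D\av{\Phi^*\varphi}+O(r^4),
 $$
and the middle term is $O(r^{j+3})$. Comparing the two expressions for $j=0,1,2,3$ in turn, we find
$E_0=E_1=E_2=0$ and $E_3=\frac18Y_{33}$. This proves (i).

Now \eqref{Ham} holds with $j=3$, so $D=r^4\xi+O(r^5)$, where $\xi$ is invariant and has components independent of $r$. Modulo the forms $\theta^i$ we have
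 \begin{align*}
\iota_D\Omega_0&\equiv r^{-1}\Bigl(\theta^3(D)\frac{dr}r+\theta^1(D)\,\omega_{13}+\theta^2(D)\,\omega_{23}\Bigr),\\
d\bar E&\equiv\frac{r^3}8\Bigl(3Y_{33}\frac{dr}r-2Y_{13}\,\omega_{13}-2Y_{23}\,\omega_{23}\Bigr)+O(r^4).
 \end{align*}
Thus $\xi$ projects to $\frac18(3Y_{33}e_3-2Y_{13}e_1-2Y_{23}e_2)$, which is \eqref{v}.
 \end{proof}

 \begin{rk}
Formula \eqref{v} can be tested on Nil, with $g=dx^2+dy^2+\bigl(dz+\frac12(y\,dx-x\,dy)\bigr)^2$ and $Y(\p_z,\p_z)=-1$.
Consider a helix about the $z$-axis whose tangent makes a constant angle $\alpha$ with $\p_z^\perp$.
It has $\tau=\kappa\tan\alpha+\frac12$, $P(T,N)=0$ and $P(T,B)=\sin\alpha\cos\alpha$. By \eqref{Fr}, it is a conformal geodesic when
$\tan\alpha=-\frac r2+r^2\sin\alpha\cos\alpha$. For small $r$ and $\alpha$ this gives $dz/dt=-\frac38r^4+O(r^6)$, in agreement with \eqref{v}.
 \end{rk}

\section{The proofs}\label{S5}

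By \eqref{v}, a strongly curved conformal geodesic resembles a helix that advances along its binormal at the rate $\frac38r^4Y(B,B)$.
Since $Y$ is trace-free, both signs occur unless $Y=0$. In Theorem \ref{T1} we use the transition between the two signs, where
consecutive turns meet. In Theorem \ref{T2} we use the signs themselves.

 \begin{prop}\label{Pcross}
If $Y\neq0$ at $x_0$, then every neighborhood of $x_0$ contains an arc of a conformal geodesic that passes through $x_0$ twice,
with different tangent lines.
 \end{prop}

 \begin{proof}
Take $K=5$ in Proposition \ref{Pdrift}, so that $\nu^{-1}\Phi^*X=R+r^4\xi+O(r^5)$. Write the flow of this field as
$\op{Fl}^R_t\circ\chi_t$. Since $r^4\xi$ is $R$-invariant, $\chi_t$ is generated by a time-dependent field of the form $r^4\xi+O(r^5)$.
Put $\Psi=\Phi\circ\chi_{2\pi}\circ\Phi^{-1}$. Then $\Psi(z)$ lies on the $X$-trajectory of $z$, at time $2\pi+O(r)$, and for every smooth function $f$
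 \begin{equation}\label{ret}
f\circ\Psi=f+2\pi r^4\xi(f)+O(r^5).
 \end{equation}

Choose coordinates $x$ near $x_0$. Let $z=(e,r)$, where $e=(T,N,B)$ is a frame at $x_0$. For $\eta\in\R$ put
$z'=\op{Fl}^X_{r^3\eta}(\Psi(z))$. In coordinates $X(x)=rT$ and $X(T)=N+O(r)$, so \eqref{ret} gives
 \begin{equation}\label{zz}
x(z')-x(z)=r^4\bigl(\eta T+2\pi v(B)\bigr)+O(r^5),\qquad T(z')-T(z)=r^3\eta N+O(r^4).
 \end{equation}
Therefore $G(e,\eta,r)=r^{-4}\bigl(x(z')-x(z)\bigr)$ extends smoothly to $r=0$, where it equals $G_0(e,\eta)=\eta T+2\pi v(B)$.

The tensor $Y$ has a positive and a negative eigenvalue at $x_0$. In the plane spanned by two corresponding eigenvectors there is a unit vector
$B$ with $Y(B,B)=0$ and $Y^\sharp B\ne0$. Put
 $$
T=Y^\sharp B/|Y^\sharp B|,\qquad N=B\times T,\qquad \eta=\tfrac\pi2|Y^\sharp B|>0.
 $$
Then $G_0=0$ at this point, and we claim that $G_0$ is a submersion there. Its derivative in $\eta$ is $T$. Its derivative under
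rotation of the frame about $B$ is $\eta N$. Finally, $g(G_0,B)=\frac{3\pi}4Y(B,B)$ for all $(e,\eta)$, and when $B$ is tilted towards $T$
this function has derivative $\frac{3\pi}2|Y^\sharp B|\neq0$. This proves the claim.

By the implicit function theorem, for all small $r>0$ the equation $G=0$ has a solution $(e,\eta)$ near the chosen one.
The arc from $z$ to $z'$ then has length $O(r)$ and both of its ends lie at $x_0$. By \eqref{zz} and $\eta\neq0$, its tangent lines at the two ends differ.
 \end{proof}

 \begin{proof}[{\bf Proof of Theorem \ref{T1}}]
If $M$ is Zoll, then Proposition \ref{Pcross}, applied with local orientations, gives $Y\equiv0$. So $M$ is locally conformally flat.
Both directions of the theorem now follow from Proposition \ref{Pflat}.
 \end{proof}

 \begin{proof}[{\bf Proof of Theorem \ref{T2}}]
By Proposition \ref{Pflat} it suffices to show that $Y\equiv0$. Passing to a double cover, we may assume that $M$ is oriented.
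We may also assume that $k\ge1$ is an integer. Let $E$ be given by Proposition \ref{Pdrift} with $K=6k+1$.
Below, $C$ denotes various constants depending only on $(M,g)$ and the constants in \eqref{poly}.

\smallskip
1. \emph{Estimates along one orbit.} Let $\kappa_-$ and $\kappa_+$ be the minimum and the maximum of $|a|$ on a conformal geodesic.
By \eqref{CG}, $|a|$ is a Lipschitz function of $s$ with constant $\max|P|$. Applying \eqref{poly} at a point where $|a|=\kappa_-$, we get
 $$
\ell\le C(1+\kappa_-)^k,\qquad \kappa_+\le C(1+\kappa_-)^k.
 $$
Hence there is $r_1>0$ such that every orbit meeting $U=\F\times(0,r_1)$ has $\kappa_-\ge1$ and lies in the domain of $E$.
Let $r_-=1/\kappa_+$ and $r_+=1/\kappa_-$ be the extreme values of $r$ on such an orbit. Then $r_+^k\le Cr_-$, and the period in the
time $t$ is at most $\kappa_+\ell\le Cr_+^{-2k}$. Since $X(E)=O(r^{6k})$, on the whole orbit we have
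 \begin{equation}\label{osc}
\max E-\min E\le Cr_+^{4k}\le Cr_-^4.
 \end{equation}

2. \emph{The sign of the total torsion.} The set $U$ is connected, and $\ell$ is locally bounded by \eqref{poly}.
By Proposition \ref{Psign}, the total torsion has the same sign on all orbits meeting $U$.

\smallskip
3. \emph{Both signs occur if $Y\not\equiv0$.} As $Y$ is trace-free, there is $\delta>0$ such that both open sets
$\F_\pm=\{\pm Y_{33}>\delta\}\subset\F$ are nonempty. For small $\rho>0$ put $U_\rho=\F_+\times(\rho,2\rho)$, so that
$\mu(U_\rho)=c\rho^{-3}$ with $c>0$ independent of $\rho$. Let $S_\rho$ be the union of the orbits meeting $U_\rho$.
This set is open and invariant. By Step 1 and Proposition \ref{Pdrift}(i), on $S_\rho$ we have
 $$
C^{-1}\rho^k\le r\le C\rho^{1/k},\qquad E\ge\tfrac18\delta\rho^3-C\rho^4\ge\tfrac1{16}\delta\rho^3.
 $$
In particular $S_\rho$ is relatively compact in $\F\times(0,\infty)$. By Lemma \ref{L2} we have $\Theta(X)=4E+X(\varphi)+O(r^4)$.
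The integral of $X(\varphi)$ over $S_\rho$ vanishes because $\mu$ is invariant. Since $r^4d\mu=dr\,d\!\op{vol}_\F$, we obtain
 $$
\int_{S_\rho}\Theta(X)\,d\mu\ \ge\ \tfrac14\delta\rho^3\mu(U_\rho)-C\int_{S_\rho}r^4d\mu\ \ge\ \tfrac14c\delta-C\rho^{1/k},
 $$
which is positive for small $\rho$.

By invariance of $\mu$ and dominated convergence, the left-hand side is also the integral over $S_\rho$ of the time average of $\Theta(X)$.
On a closed orbit this average is the total torsion divided by the period. So some orbit meeting $U$ has positive total torsion.
The same argument with $\F_-$ gives an orbit meeting $U$ with negative total torsion. This contradicts Step 2, and hence $Y\equiv0$.
 \end{proof}

\section{On higher dimensions}\label{S6}

For $n\ge4$ the normal bundle of a curve has rank greater than two, and the form $\Theta$ is not available.
The drift of small circles is still visible, now through the Weyl tensor $W$. It gives the following result, which also covers
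non-compact 3-manifolds.

 \begin{theorem}\label{T3}
Let $(M,g)$ be connected, of dimension $n\ge3$. Suppose that all conformal geodesics are closed, and that for each $x\in M$ those passing through $x$
have bounded lengths. Then $M$ is conformally diffeomorphic to a spherical space form $S^n/\Gamma$.
 \end{theorem}

 \begin{proof}
Let $\mathcal V$ be the bundle of orthonormal pairs $(T,N)$, and let $R$ be the generator of the rotations in their plane.
The quotient $\op{Gr}$ of $\mathcal V$ by these rotations is the bundle of oriented 2-planes. As before we put $a=N/r$ and $dt=ds/r$,
and we denote the resulting vector field on $\mathcal V\times[0,r_0)$ by $X$. Let $m=4$ for $n=3$, and $m=2$ for $n\ge4$.

We claim that, locally over $M$, there is a vector field $\zeta$ on $\op{Gr}$ with the following properties:
 \begin{itemize}
\item[(a)] every smooth function $f$ on $\op{Gr}$ has an extension $\hat f=f+O(r)$ with $X\hat f=r^m\zeta f+O(r^{m+1})$, and there is a function
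$\hat r=r+O(r^2)$ with $X\hat r=O(r^{m+1})$;
\item[(b)] if $\zeta$ vanishes on the fiber over $x$, then $Y$ (for $n=3$) or $W$ (for $n\ge4$) vanishes at $x$.
 \end{itemize}
For $n=3$ take $\hat f=f\circ\Phi^{-1}$ and $\hat r=r\circ\Phi^{-1}$, and let $\zeta$ be the projection of $\xi$.
Then (a) follows from Proposition \ref{Pdrift}, and (b) holds because $v(B)=0$ implies $Y^\sharp B=0$.

For $n\ge4$, equation \eqref{CG} gives
 $$
X=R+rH_1+r^2V-r^3P(T,N)\p_r.
 $$
Here $H_1,H_2$ are the horizontal lifts of $T,N$. The field $V$ is vertical, fixes $T$, and moves $N$ with velocity $(P^\sharp T)^\perp$,
where $\perp$ denotes the component orthogonal to both $T$ and $N$. Take $\hat r=r$ and $\hat f=f+rH_2f+r^2f_2$.
Since $RH_2f=-H_1f$, we have
 $$
X\hat f=r^2(Vf+H_1H_2f+Rf_2)+O(r^3).
 $$
We can choose $f_2$ so that the bracket equals its average, which is $\av Vf+\frac12[H_1,H_2]f$.

Regard vertical tangent vectors to $\op{Gr}$ as linear maps from the plane to its orthogonal complement. Then $\av V$ and $[H_1,H_2]$ act on a vector $w$ of the plane by
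 $$
w\mapsto\tfrac12\bigl(g(w,N)P^\sharp T-g(w,T)P^\sharp N\bigr)^\perp\qquad\text{and}\qquad
w\mapsto-\bigl(\op{Rm}(T,N)w\bigr)^\perp
 $$
respectively. The curvature tensor decomposes as
 $$
\op{Rm}(T,N)w=W(T,N)w+g(w,N)P^\sharp T-g(w,T)P^\sharp N+P(N,w)T-P(T,w)N.
 $$
So (a) holds with $\zeta:w\mapsto-\frac12(W(T,N)w)^\perp$. If $\zeta$ vanishes on a fiber, then the sectional curvature function of $W$ has zero differential on that
fiber and is constant. As $W$ is trace-free, it vanishes there. This proves (b).

Suppose now that $\zeta\neq0$ at a plane $\beta$ over $x$. Choose coordinates $f_1,f_2,\dots$ on $\op{Gr}$ near $\beta$ with $\zeta f_1>0$.
Consider a trajectory starting over $\beta$ with small radius $r=\rho$. By (a) there is $c>0$, independent of $\rho$, such that for $0\le t\le c\rho^{-m}$
the trajectory stays over a fixed compact part of the chart, $r$ stays in $[\rho/2,2\rho]$, and $\hat f_1$ is strictly increasing.
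So it does not close during this time, and its length satisfies
 \begin{equation}\label{low}
\ell\ge\tfrac c2\,\rho^{1-m}.
 \end{equation}
Letting $\rho\to0$ contradicts the hypothesis. Thus $\zeta\equiv0$, and $M$ is locally conformally flat by (b). Proposition \ref{Pflat} finishes the proof.
 \end{proof}

In dimension 3, estimate \eqref{low} only rules out lengths $o(|a|^3)$. Beyond this scale a conformal geodesic can drift across the whole manifold,
and it is the total torsion that extends the conclusion to every exponent in Theorem \ref{T2}.
For $n\ge4$ we do not know whether the analogs of Theorems \ref{T1} and \ref{T2} hold.

\end{document}
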